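\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\hf}{\tfrac12}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{On the first moment of Hecke series at the central point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Ivi\'c--Jutila formula for the first moment of
Hecke series, in the sharper form
\[
\sum_{\kappa_j\le T}\alpha_jH_j(\hf)=\Bigl(\frac T\pi\Bigr)^2-\frac{12}{\pi^3}\,T\log T+O(T).
\]
The method is to integrate one Poincar\'e series along the imaginary axis.
It needs no trace formula, no Kloosterman sums and no approximate
functional equation for $H_j(\hf)$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

The object of this note is to simplify the evaluation, due to A.~Ivi\'c and
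M.~Jutila [4], of the mean value of the Hecke series
\[
H_j(s)=\sum_{n=1}^\infty t_j(n)n^{-s}\qquad(\Re s>1)
\]
at $s=\hf$. Here $t_j(n)$ are the Hecke eigenvalues of $\psi_j$, which runs
over an orthonormal basis of Hecke--Maass cusp forms for
$\varGamma=\mathrm{PSL}(2,\mathbb Z)$. The eigenvalue of $\psi_j$ under
$\Delta=-y^2(\partial_x^2+\partial_y^2)$ is $\lambda_j=\kappa_j^2+\frac14$,
where $\kappa_j>0$. With $z=x+iy$ and $e(x)=\ee^{2\pi ix}$ one has
\[
\psi_j(z)=\rho_j(1)\sqrt y\sum_{n=1}^\infty t_j(n)K_{i\kappa_j}(2\pi ny)
\bigl(e(nx)\pm e(-nx)\bigr),\tag{1.1}
\]
according as $\psi_j$ is even or odd. The function $H_j$ is entire, and for
odd $\psi_j$ its functional equation forces $H_j(\hf)=0$. Put
$\alpha_j=|\rho_j(1)|^2/\cosh\pi\kappa_j$ and
\[
N(T)=\sum_{\kappa_j\le T}\alpha_jH_j(\hf)
+\frac2\pi\int_0^T\frac{|\zeta(\hf+it)|^2}{|\zeta(1+2it)|^2}\dd t .
\]
By the theorem of S.~Katok and P.~Sarnak [6] that $H_j(\hf)\ge0$, which is
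also used in [4], the function $N$ is non-decreasing.

The main theorem of [4] states that $N(T)=(T/\pi)^2+O(T(\log T)^{1/2})$,
and a refinement to $O(T(\log T)^\e)$ is outlined there. The authors
expected the logarithmic factor to be superfluous. The simpler proof shows
that it is.

\medskip
\noindent THEOREM 1. \emph{For $T\ge2$,}
\[
N(T)=\Bigl(\frac T\pi\Bigr)^2+O(T).\tag{1.2}
\]

To isolate the sum over $\kappa_j$ one needs the integral in $N(T)$. This
was evaluated in [4] with the error $O_\e(T^{33/35+\e})$, by means of
Huxley's zero-density estimate and Motohashi's twisted mean square formula.
Both tools can be dispensed with.

\medskip
\noindent THEOREM 2. \emph{For $T\ge2$, with $\gamma$ denoting Euler's constant,}
\[
\int_0^T\frac{|\zeta(\hf+it)|^2}{|\zeta(1+2it)|^2}\dd t
=\frac{6T}{\pi^2}\Bigl(\log\frac T{2\pi}+2\gamma-1-4\frac{\zeta'(2)}{\zeta(2)}\Bigr)
+O_\e(T^{5/6+\e}).\tag{1.3}
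\]

\noindent\textbf{Corollary.} \emph{For $T\ge2$,}
\[
\sum_{\kappa_j\le T}\alpha_jH_j(\hf)=\Bigl(\frac T\pi\Bigr)^2-\frac{12}{\pi^3}\,T\log T+O(T).
\]

Throughout, $\e>0$ is arbitrarily small and may change from line to line.
The constants in (1.3) were computed by D.~Yang [14], with a weaker error term.

The proof in [4] inserts an approximate functional equation of length
$\asymp\kappa_j^2$ into the Bruggeman--Kuznetsov formula. It then removes the
Kloosterman sums by an analysis of oscillatory Bessel transforms, and the
logarithm is lost at that step. The later treatments by O.~Balkanova,
B.~Huang and A.~S\"odergren [1] and by S.-C.~Liu and Z.~Qi [10] use a shorter
approximate functional equation and the trace formulas of both signs. The
error for a sharp cut-off in [10] is $O(T^{1+\e})$. For the related values
$H_j(\hf+i\kappa_j)$, Qi [12] combines the trace formulas with Poisson summation.

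We work instead with the single Poincar\'e series
\[
P(z)=\sum_{\sigma\in\varGamma_\infty\backslash\varGamma}\phi(\Im\sigma z)\,e(\Re\sigma z),
\qquad \phi(y)=y^{5/2}K_{it}(2\pi y)\quad(t\ge1),\tag{1.4}
\]
where $\varGamma_\infty$ is the group of integer translations, and with the functional
\[
L(f)=\int_1^\infty\bigl(f(iy)-f_0(y)\bigr)\frac{\mathrm dy}y,
\qquad f_0(y)=\int_0^1f(x+iy)\dd x.\tag{1.5}
\]
In $L(P)$ the identity coset gives the main term, and all the other cosets
are estimated by absolute values. On the other hand, the spectral expansion
turns $L(P)$ into the integral of $\mathrm dN(r)$ against an explicit
\emph{positive} weight concentrated on $r=t+O(1)$. Integration over $t$
then gives (1.2).

Computing a period of a Poincar\'e series in two ways is a known principle.
See A.~Good [2] for general sum formulas involving Fourier coefficients and
geodesic periods, and C.-H.~Kwan [8] for moments of
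$\mathrm{GL}(3)\times\mathrm{GL}(2)$ $L$-functions. Integration over the
centre of a weight goes back at least to N.\,V.~Kuznetsov [7] and occurs
in [4] as well. The point here is the choice of $\phi$, for which every
transform needed is a product of gamma functions.

Section 2 contains four lemmas. The first three yield Theorem 1 in
Section 3. The fourth serves only for Theorem 2, whose proof in Section 4 is
independent of the rest.

\section{The lemmas}

We first collect the textbook facts to be used. The Eisenstein series
$E_r(z)=E(z,\hf+ir)$, $r\in\mathbb R$, has the expansion (see [5, Chapter 3])
\[
E_r(z)=y^{\frac12+ir}+c(r)y^{\frac12-ir}
+\rho(r)\sqrt y\sum_{n=1}^\infty\tau_r(n)K_{ir}(2\pi ny)\bigl(e(nx)+e(-nx)\bigr),\tag{2.1}
\]
where $|c(r)|=1$, $\tau_r(n)=\sum_{ab=n}(a/b)^{ir}$ and
\[
|\rho(r)|^2=\frac{4\cosh\pi r}{|\zeta(1+2ir)|^2}\ll(1+|r|)\,\ee^{\pi|r|}.\tag{2.2}
\]
The last bound follows from $1/\zeta(1+iu)\ll\log^7(|u|+2)$ (see [13, \S3.6]).
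The spectral theorem [5, Theorems 4.7 and 7.3] says that if $f$ is smooth
and $\varGamma$-invariant, and $f$ and $\Delta f$ are bounded, then
\[
f(z)=\frac3\pi\langle f,1\rangle+\sum_j\langle f,\psi_j\rangle\psi_j(z)
+\frac1{4\pi}\int_{-\infty}^\infty\langle f,E_r\rangle E_r(z)\dd r,\tag{2.3}
\]
absolutely and uniformly on compact sets. The inner product is taken over
a fundamental domain with the measure $y^{-2}\dd x\dd y$.

For real $r,t$ and $\Re s>0$ we have, by [3, 6.561.16 and 6.576.4],
\begin{gather*}
\int_0^\infty K_{ir}(2\pi y)y^{s-1}\dd y
=\frac1{4\pi^s}\,\Gamma\Bigl(\frac{s+ir}2\Bigr)\Gamma\Bigl(\frac{s-ir}2\Bigr),\tag{2.4}\\
\int_0^\infty K_{ir}(2\pi y)K_{it}(2\pi y)\,y\dd y=\tfrac18\,k(r-t)\,k(r+t),\tag{2.5}
\end{gather*}
where
\[
k(u)=\frac1\pi\Bigl|\Gamma\Bigl(1+\frac{iu}2\Bigr)\Bigr|^2=\frac u{2\sinh(\pi u/2)}>0,
\qquad\int_{-\infty}^\infty k(u)\dd u=1 .
\]
Let $g(r)>0$ be the value of (2.4) at $s=\hf$. Stirling's formula gives, for $r\ge0$,
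\[
g(r)=\frac{|\Gamma(\frac14+\frac{ir}2)|^2}{4\sqrt\pi}
=\sqrt{\frac\pi{2(1+r)}}\;\ee^{-\pi r/2}\Bigl(1+O\Bigl(\frac1{1+r}\Bigr)\Bigr).\tag{2.6}
\]
In particular $t^{1/2}\ee^{-\pi t/2}\asymp t\,g(t)$ for $t\ge1$.

\medskip
\noindent\textbf{Lemma 1} (Hecke's integral). \emph{We have}
\[
L(\psi_j)=\rho_j(1)g(\kappa_j)H_j(\hf),\qquad
L(E_r)=\rho(r)g(r)|\zeta(\hf+ir)|^2+O\Bigl(\frac1{1+|r|}\Bigr).
\]

\noindent\textbf{Proof.} For odd $\psi_j$ both sides vanish. Let $f$ be an
even $\psi_j$ or $E_r$, and for large $\Re w$ put
\[
I(w)=\int_0^\infty\bigl(f(iy)-f_0(y)\bigr)y^{w-1}\dd y.
\]
Integrate (1.1) or (2.1) termwise by (2.4), noting that
$\sum\tau_r(n)n^{-s}=\zeta(s+ir)\zeta(s-ir)$. This continues $I(w)$
meromorphically, and its value at $w=0$ is $2\rho_j(1)g(\kappa_j)H_j(\hf)$ or
$2\rho(r)g(r)|\zeta(\hf+ir)|^2$ respectively. Since $f(i/y)=f(iy)$, we also have
\[
I(w)=\int_1^\infty\bigl(f(iy)-f_0(y)\bigr)(y^w+y^{-w})\frac{\mathrm dy}y
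+\int_1^\infty\bigl(f_0(y)-f_0(1/y)\bigr)y^{-w}\frac{\mathrm dy}y .
\]
The first integral is entire and equals $2L(f)$ at $w=0$. The second is zero
for $\psi_j$. For $E_r$, each of the two powers $y^\nu$, $\nu=\hf\pm ir$,
contributes $(w-\nu)^{-1}-(w+\nu)^{-1}$ times a number of modulus one. At
$w=0$ this is $O(1/(1+|r|))$. \qed

\medskip
\noindent\textbf{Lemma 2.} \emph{The series \textup{(1.4)} is smooth, and $P$ and $\Delta P$
are bounded for each $t$. Uniformly for $t\ge1$,}
\[
L(P)=g(t)\Bigl(\frac{t^2}{4\pi^2}+O(t)\Bigr).
\]

\noindent\textbf{Proof.} In
$K_{ir}(x)=\frac12\int_{-\infty}^\infty\ee^{-x\cosh u+iru}\dd u$, where $r\ge0$ and $x>0$,
move the path to $\Im u=\theta\in[0,\pi/2)$. As $\cosh v\ge1+v^2/2$ for real $v$, we get
\[
|K_{ir}(x)|\le\ee^{-r\theta-x\cos\theta}\sqrt{\frac\pi{2x\cos\theta}}.\tag{2.7}
\]
Next, for $y\ge\hf$ the cosets other than the identity satisfy
\[
\sum_{\sigma\ne1}(\Im\sigma z)^2
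\le\sum_{c\ge1}\sum_{d\in\mathbb Z}\frac{y^2}{((cx+d)^2+c^2y^2)^2}
\ll\sum_{c\ge1}\frac{y^2}{(cy)^3}\ll\frac1y.\tag{2.8}
\]

Differentiation under the integral sign gives
$K_{it}^{(m)}(x)\ll_m x^{-m}K_0(x/2)$, so that
$y^m\phi^{(m)}(y)\ll_m y^2\ee^{-\pi y}$ by (2.7) with $\theta=0$. Hence (1.4) and
its termwise derivatives are locally majorized by multiples of
$\sum(\Im\sigma z)^2$, and $P$ is smooth. Moreover $\Delta P$ is the series (1.4)
with $y^2(4\pi^2\phi-\phi'')$ in place of $\phi$. Both these functions of $y$
are $\ll\min(1,y^2)$. By (2.8), $P$ and $\Delta P$ are therefore bounded for
$y\ge\hf$, and so everywhere.

Now (2.7) with $\theta=\pi/2-1/t$ gives, uniformly for $t\ge1$ and $y>0$,
\[
\phi(y)\ll t^{1/2}\ee^{-\pi t/2}y^2\ll t\,g(t)\,y^2.\tag{2.9}
\]
Thus $P(z)=\phi(y)e(x)+O(t\,g(t)/y)$ for $y\ge1$, by (2.8). Consequently
\[
L(P)=\int_1^\infty\phi(y)\frac{\mathrm dy}y+O(t\,g(t))
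=\int_0^\infty\phi(y)\frac{\mathrm dy}y+O(t\,g(t)),
\]
where (2.9) was used again for $0<y<1$. By (2.4) with $s=\frac52$ and
$\Gamma(1+s)=s\Gamma(s)$, the last integral is
$g(t)(t^2+\frac14)/(4\pi^2)$. \qed

\medskip
\noindent\textbf{Lemma 3.} \emph{Uniformly for $t\ge1$,}
\[
L(P)=\frac18\int_0^\infty k(r-t)\,k(r+t)\,g(r)\cosh(\pi r)\dd N(r)+O(t\,g(t)).
\]

\noindent\textbf{Proof.} Write $\Phi(r)=\frac18k(r-t)k(r+t)$. Unfolding to
the strip $0<x<1$ and using (2.5), we find that
\[
\langle P,1\rangle=0,\qquad
\langle P,\psi_j\rangle=\overline{\rho_j(1)}\,\Phi(\kappa_j),\qquad
\langle P,E_r\rangle=\overline{\rho(r)}\,\Phi(r).
\]
Apply $L$ termwise to (2.3) with $f=P$. In view of (2.2), the main terms of
Lemma 1 give exactly $\int_0^\infty\Phi(r)g(r)\cosh(\pi r)\dd N(r)$. The
error term of Lemma 1 contributes
\[
\ll\int_0^\infty\frac{|\rho(r)|\Phi(r)}{1+r}\dd r
\ll\ee^{-\pi t/2}\int_0^\infty k(r-t)\frac{r+t}{\sqrt{1+r}}\dd r
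\ll t^{1/2}\ee^{-\pi t/2}\ll t\,g(t).
\]

It remains to justify the termwise application of $L$, for fixed $t$.
Constant terms may be subtracted termwise because (2.3) converges locally
uniformly, so only the integration over $y\ge1$ is in question. By (2.1),
(2.2) and (2.7) with $\theta=\pi/3$,
\[
\langle P,E_r\rangle\bigl(E_r(iy)-(E_r)_0(y)\bigr)\ll_t(1+|r|)^3\ee^{-|r|-\pi y}\qquad(y\ge1),
\]
so Fubini's theorem applies to the continuous part.

For the discrete part let $f=\sum a_j\psi_j$ be a finite sum. Since $f_0=0$,
we have $|f(iy)|\le\int_{-1/2}^{1/2}|\partial_xf|\dd x$. The region
$|x|\le\hf$, $y\ge1$ lies in the standard fundamental domain, so the
Cauchy--Schwarz inequality and Green's formula give
\[
\Bigl(\int_1^\infty|f(iy)|\frac{\mathrm dy}y\Bigr)^2
\le\int_1^\infty\!\int_{-1/2}^{1/2}|\partial_xf|^2\dd x\dd y
\le\langle\Delta f,f\rangle=\sum\lambda_j|a_j|^2 .
\]
By Bessel's inequality, $\sum\lambda_j^2|\langle P,\psi_j\rangle|^2\le\|\Delta P\|^2<\infty$.
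Hence $\sum\langle P,\psi_j\rangle\psi_j(iy)$ converges in
$L^1([1,\infty),\mathrm dy/y)$, as required. \qed

\medskip
The last lemma is of a well-known type (compare X.~Li and
M.~Radziwi\l\l\ [9]). Let
\[
W(x)=\frac1{2\pi i}\int_{\Re w=1}x^{-w}\ee^{w^2}\frac{\mathrm dw}w
=\frac1{2\sqrt\pi}\int_{\log x}^\infty\ee^{-u^2/4}\dd u\qquad(x>0).
\]
This function decreases from $1$ to $0$ and is $O_A(x^{-A})$ for every $A>0$.

\medskip
\noindent\textbf{Lemma 4.} \emph{For $t\ge2$,}
\[
|\zeta(\hf+it)|^2=2\sum_{m,n\ge1}\frac{(n/m)^{it}}{\sqrt{mn}}\,
W\Bigl(\frac{2\pi mn}t\Bigr)+O(t^{-1/2+\e}).
\]

\noindent\textbf{Proof.} The first term on the right is
$\frac1{\pi i}\int_{\Re w=1}F(w)\ee^{w^2}\dd w/w$, where
\[
F(w)=\zeta(\hf+w+it)\,\zeta(\hf+w-it)\,(t/2\pi)^w .
\]
Move the path to the imaginary axis, taking half the residue at $w=0$. The
poles $w=\hf\pm it$ contribute $O(\ee^{-t})$. Since
$F(-iv)=\overline{F(iv)}$, we obtain
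\[
|\zeta(\hf+it)|^2+\frac2\pi\int_0^\infty\Im F(iv)\,\ee^{-v^2}\frac{\mathrm dv}v+O(\ee^{-t}).
\]
By the functional equation, $\ee^{i\vartheta(u)}\zeta(\hf+iu)$ is real, where
$\vartheta'(u)=\hf\log(u/2\pi)+O(1/u)$ for $u\ge1$. So for $0\le v\le t/2$ the
argument of $F(iv)$ is, modulo $\pi$,
\[
\vartheta(t-v)-\vartheta(t+v)+v\log(t/2\pi)\ll v(1+v)/t .
\]
The convexity bound $\zeta(\hf+iu)\ll(1+|u|)^{1/4+\e}$ now gives
$\Im F(iv)\ll v(1+v)t^{-1/2+\e}$ in this range. It also shows that
$v>t/2$ contributes $O(\ee^{-t})$. \qed

\section{Proof of Theorem 1}

Equate the formulas of Lemmas 2 and 3 and divide by $t\,g(t)/8$. For $t\ge1$ this gives
\[
\int_0^\infty k(r-t)R(r,t)\dd N(r)=\frac{2t}{\pi^2}+O(1),\tag{3.1}
\]
where, by (2.6),
\[
R(r,t)=\frac{k(r+t)\,g(r)\cosh\pi r}{t\,g(t)}
=\frac{r+t}{2t}\sqrt{\frac{1+t}{1+r}}\,\Bigl(1+O\Bigl(\frac1t+\frac1{1+r}\Bigr)\Bigr).
\]
It follows that
\[
R(r,t)=1+O\bigl((1+|r-t|)^2/t\bigr)\qquad(r\ge0,\ t\ge1).\tag{3.2}
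\]
Indeed this is immediate for $|r-t|\le t/2$, and otherwise
$1+R(r,t)\ll r+t\ll(r-t)^2/t$.

The function $R$ is positive and continuous, so (3.2) shows that
$k(r-t)R(r,t)\gg1$ for $1\le t\le r\le t+1$. Since $\mathrm dN\ge0$, (3.1)
yields $N(t+1)-N(t)\ll t$ for $t\ge1$. Summing over unit intervals, we get
\[
\int_0^\infty\ee^{-|r-u|}\dd N(r)\ll1+u\qquad(u\ge0).\tag{3.3}
\]
As $k(u)(1+|u|)^2\ll\ee^{-|u|}$, we may use (3.2) and (3.3) to replace $R$ by $1$ in (3.1):
\[
\int_0^\infty k(r-t)\dd N(r)=\frac{2t}{\pi^2}+O(1)\qquad(t\ge1).\tag{3.4}
\]
Finally, $k$ has integral $1$ and $k(u)\ll\ee^{-|u|}$, so that
\[
\int_1^Tk(r-t)\dd t=\mathbf 1_{[0,T]}(r)+O\bigl(\ee^{-r}+\ee^{-|r-T|}\bigr)\qquad(r\ge0).
\]
Integrate (3.4) over $1\le t\le T$. By (3.3) the left side becomes
$N(T)+O(T)$, while the right side becomes $(T/\pi)^2+O(T)$. This proves (1.2). \qed

\section{Proof of Theorem 2}

Let $2\le T\le t\le2T$. As in [4] we replace $1/\zeta(1+2it)$ by a Dirichlet polynomial,
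\[
M(t)=\sum_{a\le X}\mu(a)a^{-1-2it},\qquad X=T^{1/3}.
\]
We do this only in mean square, where the classical device of forming
$\zeta M-1$ suffices. By [13, Theorem 4.11],
$\zeta(1+2it)=\sum_{n\le T}n^{-1-2it}+O(1/T)$. Hence
\[
\zeta(1+2it)M(t)-1=\sum_{X<n\le TX}c_nn^{-1-2it}+O(T^{-1+\e}),\qquad c_n\ll n^\e .
\]
By the mean value theorem for Dirichlet polynomials [11], the integral over
$[T,2T]$ of the squared modulus of the last sum is
$\ll\sum(T+n)|c_n|^2n^{-2}\ll T^{1+\e}/X$. As $1/\zeta(1+2it)\ll T^\e$, it follows that
\[
\int_T^{2T}\Bigl|M(t)-\frac1{\zeta(1+2it)}\Bigr|^2\dd t\ll T^{2/3+\e}.
\]
Now use $M(t)\ll T^\e$, the Cauchy--Schwarz inequality and the classical bound
$\int_T^{2T}|\zeta(\hf+it)|^4\dd t\ll T^{1+\e}$ (see [13, Chapter 7]). We obtain
\[
\int_T^{2T}\frac{|\zeta(\hf+it)|^2}{|\zeta(1+2it)|^2}\dd t
=\int_T^{2T}|\zeta(\hf+it)M(t)|^2\dd t+O(T^{5/6+\e}).\tag{4.1}
\]
Write $u=a^2m$ and $v=b^2n$. By Lemma 4 the integral on the right is
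\[
\sum_{a,b\le X}\sum_{m,n\ge1}\frac{\mu(a)\mu(b)}{\sqrt{uv}}
\int_T^{2T}2W\Bigl(\frac{2\pi mn}t\Bigr)\Bigl(\frac vu\Bigr)^{it}\dd t+O(T^{1/2+\e}).\tag{4.2}
\]

Consider first the terms with $u\ne v$. Those with $mn>T^{1+\e}$ contribute
$O(1)$. Since $W$ is monotonic, one integration by parts bounds each of the others by
\[
\ll\frac1{\sqrt{uv}\,|\log(v/u)|}\le\frac1{\sqrt{uv}}+\frac1{|u-v|}.
\]
The first fraction sums to $O(T^{1/2+\e})$. In the second we may assume by
symmetry that $m\le n$, which leaves $O(XT^{1/2+\e})$ pairs $(a,m)$. For each
of them the sum over $(b,n)$ is $O(T^\e)$, because $v\le T^2$ and each $v$ arises
from $O(T^\e)$ pairs. So the terms with $u\ne v$ contribute $O(T^{5/6+\e})$.

The terms with $u=v$ are given by $u=\ell[a,b]^2$, $\ell\ge1$, where $[a,b]$
is the least common multiple. For them $mn=\ell^2q^2$ with $q=[a,b]^2/(ab)$.
A shift to $\Re w=-\hf$ shows that, for all $x>0$,
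\[
2\sum_{\ell\ge1}\frac1\ell\,W\Bigl(\frac{\ell^2}x\Bigr)
=\frac1{\pi i}\int_{\Re w=1}\zeta(1+2w)x^w\ee^{w^2}\frac{\mathrm dw}w
=\log x+2\gamma+O(x^{-1/2}).
\]
Take $x=t/(2\pi q^2)$. The terms of (4.2) with $u=v$ then add up to
\[
\int_T^{2T}\sum_{a,b\le X}\frac{\mu(a)\mu(b)}{[a,b]^2}
\Bigl(\log\frac t{2\pi}+2\gamma-2\log q\Bigr)\dd t
+O\Bigl(T^{1/2}\sum_{a,b\le X}\frac1{ab}\Bigr).
\]
There are $O(n^\e)$ pairs with $[a,b]=n$, so extending the first sum to all
$a,b$ costs $O(T^{1+\e}/X)$. For $w$ near $0$ put
\[
D(w)=\sum_{a,b\ge1}\frac{\mu(a)\mu(b)}{[a,b]^2}\,q^w=\prod_p\bigl(1-2p^{w-2}+p^{-2}\bigr).
\]
Then $D(0)=6/\pi^2$ and $D'(0)/D(0)=2\zeta'(2)/\zeta(2)$. Thus the left side of (4.1) equals
\[
\frac6{\pi^2}\int_T^{2T}\Bigl(\log\frac t{2\pi}+2\gamma-4\frac{\zeta'(2)}{\zeta(2)}\Bigr)\dd t
+O(T^{5/6+\e}).
\]
Summation over dyadic intervals gives (1.3). The Corollary follows on
inserting (1.3) into (1.2). \qed

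\end{document}
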